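\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\bf E}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\X}{{\cal X}}
\newcommand{\one}{{\bf 1}}
\newcommand{\noi}{\noindent}
\begin{document}

\begin{center}
{\bf OPTIMAL STRATEGIES FOR THE ADAPTIVE CONTROL OF MARKOV CHAINS WITHOUT RECURRENCE CONDITIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
A decision maker controls a finite Markov chain for $N$ steps. Its transition and reward laws depend on an unknown parameter in an arbitrary set. An action may close off part of the state space for good, and which actions do so may itself be unknown. The decision maker needs to know (a) whether learning is possible and (b) how much reward it must cost. We show that if the regret can be made $o(N)$ at every parameter, then it can be made $o(f(N))$ for any $f$ that grows faster than $\log N$. For countable or semialgebraic models, a finite game tells whether this is the case. We then find the least coefficient of $\log N$ that uniformly good strategies can achieve at each parameter. It is the value of a shortest path problem in which an action is allowed only if the parameters not yet rejected remain jointly learnable after it. For countable or semialgebraic models whose initial phase identifies the parameter, one strategy attains this value everywhere. Without identification such a strategy need not exist.

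\medskip
\noi {\it AMS} 2020 {\it subject classifications.} Primary 62L05; Secondary 90C40, 93E35.

\section{Introduction}

Suppose that a controller drives a finite Markov chain for $N$ steps, and that the transition and reward laws are known only up to a parameter $\theta$. The regret of a strategy is the expected reward lost through not knowing $\theta$. We ask how small the regret can be when no recurrence condition is assumed, so that some decisions are irreversible. The multi-phase scheduling problem of Chan, Fuh and Hu (2006) is a basic instance. There the phases come in a known order and the controller decides when to advance. In general the phases may branch, the passage between them may be random, and an action that can be undone under one parameter may lead into a trap under another.

Two difficulties arise. First, the usual way to make errors rare is to repeat an experiment, and an irreversible experiment cannot be repeated. Second, an action can destroy information as well as reward. It may be harmless under each of two parameters and yet remove the last chance to tell them apart. For this reason the optimal regret is not described by one information inequality for each alternative to $\theta$.

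We obtain the following results.
\begin{itemize}
\item For any parameter set, sublinear regret at every parameter implies nearly logarithmic regret at every parameter (Theorem 1). For tame models, a finite game characterizes this case (Theorem 2).
\item For any parameter set, we determine the optimal coefficient $c(\theta)$ of $\log N$ at every $\theta$ (Theorems 3 and 4). No continuity, uniqueness of the optimal policy, or knowledge of the transition graph is needed.
\item In tame models whose initial phase identifies $\theta$, a single strategy attains $c(\theta)$ for all $\theta$ (Theorem 5).
\end{itemize}

The logarithmic theory begins with Lai and Robbins (1985). Agrawal, Teneketzis and Anantharam (1989), Burnetas and Katehakis (1997), Graves and Lai (1997) and Ok, Proutiere and Tranos (2018) developed it for controlled chains under ergodicity conditions. The most general sharp results known to us concern communicating chains, in which every state can be reached from every other. Boone and Maillard (2025) found the lower bound for them, and Boone (2025) attained it under conditions on the model class. Hu and Wei (1989), Fuh and Hu (2000) and Chan, Fuh and Hu (2006) obtained sharp results under irreversibility, for a known linear order and under positive information conditions. Fruit, Pirotta and Lazaric (2018) gave square-root bounds for learning within one communicating class of a larger model. Hutter (2002) showed that Bayes mixtures have vanishing average regret whenever some strategy does, and verified this premise for ergodic chains.

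We borrow several ideas. Invariant measures as constraints on exploration, and free sampling of all optimal classes, come from Boone and Maillard (2025). For finite parameter sets, our game is a relative of the limit-sure algorithms of Raskin and Sankur (2014) and Chatterjee, Doyen, Raskin and Sankur (2025) for parity objectives. Our tests follow Hoeffding (1965) and Dembo and Peres (1994), and the resampling in Section 4.1 resembles that of Aldous and Vazirani (1994).

Section 2 sets up the model and states the results on learnability. Section 3 gives the lower bound, Section 4 constructs the strategies, and Section 5 contains examples. The upper bounds are proved in Section 6, and Theorems 2 and 3 in the Appendix.

\section{Preliminaries}

\subsection{The control problem}

Let $S$ be a finite set of states and $\X$ a finite set of state--action pairs, with at least one pair at each state. The state of the pair $x$ is $s(x)$. Each pair has its own finite set of {\it edges}, and each edge $e$ has a known endpoint $s(e)$. Playing $x$ earns the mean reward $r_\theta(x)$ and produces an outcome $(e,Z)$ with law $P_x^\theta$, independently of the past. Here $e$ is an edge of $x$, $Z$ is a real signal, and the next state is $s(e)$. The outcome may, but need not, include the realized reward. The probability $p_\theta(e)$ of $e$ may be zero for some $\theta\in\Theta$ and positive for others. When the parameter is clear, we write $P_xu=\sum_e p_\theta(e)u(s(e))$, summing over the edges of $x$.

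The initial state is $S_1=s_0$, and $S_t$, $X_t$ are the state and pair at step $t$. A {\it strategy} specifies, for each horizon $N$, how to choose $X_t$ from the history. It may use a random seed, which we count as part of the history. A {\it policy} $\pi$ assigns one pair to each state.

A nonempty set $U\subset\X$ is an {\it end component} of $\theta$ (de Alfaro, 1997) if the possible edges of its pairs stay among its states and connect them strongly. A {\it class} is a recurrent class of a policy, regarded as a set of pairs. Classes are end components. Every pair of an end component $U$ lies in a class contained in $U$.

\subsection{The objective function}

Let $g_\theta(s)$ be the largest long-run average reward from $s$. A policy attaining it is {\it optimal from $s$}. The regret is
\[
R_N(\theta)=Ng_\theta(s_0)-\E_\theta\sum_{t=1}^N r_\theta(X_t).
\]
A strategy is {\it uniformly good} if $R_N(\theta)=o(N^\alpha)$ for all $\alpha>0$ and $\theta\in\Theta$.

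By the multichain optimality equations (Puterman, 1994, Section 9.1), there is a function $h$ such that, for all $x$,
\[
\gamma(x):=g(s(x))-P_xg\ge0,\qquad \Delta(x):=g(s(x))+h(s(x))-r(x)-P_xh\ge0.
\]
We call $x$ {\it harmless} if $\gamma(x)=0$, and {\it harmful} otherwise. On an end component $g$ is constant, so its pairs are harmless. A class is {\it optimal} if its policy is optimal from its states, or equivalently if $\Delta=0$ on it.

Let $T\le N$ be a stopping time, and let $R'$ be the conditional regret of the remaining $N-T$ steps, measured from $S_{T+1}$. Since $\E g(S_{t+1})=\E[g(S_t)-\gamma(X_t)]$,
\begin{equation}\label{dec}
R_N=\E\sum_{t\le T}[g(S_t)-r(X_t)+(N-t)\gamma(X_t)]+\E R'.
\end{equation}
Taking $T=N$ gives $R_N=L_N+O(1)$, where
\begin{equation}\label{loss}
L_N=\E\sum_{t\le N}[(N-t)\gamma(X_t)+\Delta(X_t)]\ge 0.
\end{equation}
A policy that is optimal from $s_0$ has regret $O(1)$. Thus $Ng_\theta(s_0)$ is within $O(1)$ of the best reward obtainable with $\theta$ known. The expected sum of $\gamma$ from the first harmful play onward is at most the range of $g$. Hence (\ref{dec}) also gives
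\begin{equation}\label{crude}
R_N\le C\,\E T+CN\,\Pb\{\mbox{a harmful pair is played by time }T\}+\E R'.
\end{equation}
Throughout, $C$ and $b$ denote positive constants that do not depend on $N$ and may change from line to line.

\subsection{The assumptions}

Let $I_x(\theta,\lambda)\in[0,\infty]$ be the Kullback--Leibler number of $P_x^\theta$ relative to $P_x^\lambda$.
\begin{itemize}
\item[A1.] For each edge $e$ there is a law $q_e$ that is equivalent to the conditional law of $Z$ given $e$, under every $\theta$ with $p_\theta(e)>0$.
\item[A2.] The model is {\it tame}. This means that $\Theta$ is countable, or else that $\Theta\subset{\bf R}^d$, the laws $P_x^\theta$ are continuous in $\theta$ in total variation, and $\Theta$, $p_\theta(e)$, $r_\theta(x)$ and $I_x(\theta,\lambda)$ are definable in an o-minimal expansion of the real field.
\item[A3.] Some $U_0\subset\X$ is an end component of every $\theta$ and has $s_0$ among its states, and the laws $P_x^\theta$, $x\in U_0$, determine $\theta$.
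\end{itemize}

{\it Only A1 is a standing assumption.} It holds whenever outcomes take finitely many values, since these can all be treated as edges. By Wilkie (1996), A2 covers every semialgebraic set of edge probabilities, rewards, and normal means and positive variances. We use three facts about o-minimality (van den Dries, 1998, Chapter 3). Sets given by first-order formulas in definable objects are definable. Definable sets are $\sigma$-compact. A definable function is continuous on each piece of some finite definable partition. Assumption A3 is the analogue of the first information condition of Chan, Fuh and Hu (2006).

The distance between two outcome laws will be their largest discrepancy on sets $\{e\}\times(-\infty,t]$. By the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality, the empirical law of $n$ independent outcomes is farther than $\rho$ from the true law with probability at most $2e^{-n\rho^2/2}$.

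\subsection{Learnable sets}

A set $\Lambda\subset\Theta$ is {\it learnable from $s$} if some strategy started at $s$ has $R_{N_j}(\lambda)=o(N_j)$ for every $\lambda\in\Lambda$, along a common sequence $N_j\to\infty$.

\begin{theorem}
For an arbitrary set $\Theta$, the following are equivalent.

{\rm (i)} $\Theta$ is learnable from $s_0$.

{\rm (ii)} A uniformly good strategy exists.

{\rm (iii)} Whenever $f(N)/\log N\to\infty$, some strategy has $R_N(\theta)=o(f(N))$ for all $\theta\in\Theta$.

\noi If $\Theta$ is finite and learnable, some strategy has $R_N(\theta)=O(\log N)$ for all $\theta$.
\end{theorem}

Put $\Lambda_e=\{\lambda\in\Lambda:p_\lambda(e)>0\}$. The pair $x$ is {\it safe for $\Lambda$} if it is harmless under every member of $\Lambda$ and, for each edge $e$ of $x$, the set $\Lambda_e$ is learnable from $s(e)$. Learnability and safety both pass to subsets.

We next give a criterion for learnability that involves no strategies. Let $E$ be the set of edges of a walk that ends at $s$. Let $D$ be the set of states reachable from $s$ along $E$, and let $U$ be the set of pairs at these states that have an edge in $E$. Every state of the walk leads to $s$, so $D$ is strongly connected through $E$. An edge of a pair in $U$ is {\it new} if it is not in $E$. A {\it decision} is either a pair $x\notin U$ with $s(x)\in D$, or a stop $(s',\pi)$ with $s'\in D$.

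By downward induction on $|E|$, call $(E,s,\Lambda)$ {\it winning} if both of the following hold.
\begin{itemize}
\item[(W1)] For every new edge $e$, the position $(E\cup\{e\},s(e),\Lambda_e)$ is winning.
\item[(W2)] Suppose that no new edge is possible under $\lambda\in\Lambda$, and let $\Lambda'$ consist of the members of $\Lambda$ with the same outcome laws on $U$ as $\lambda$. Then some decision is correct for $\Lambda'$. A stop $(s',\pi)$ is correct if $\pi$ is optimal from $s'$ throughout $\Lambda'$. A pair is correct if it is harmless throughout $\Lambda'$ and $(E\cup\{e\},s(e),\Lambda'_e)$ is winning for each of its edges $e$.
\end{itemize}

\begin{theorem}
If $\Lambda$ is learnable from $s$, then $(\emptyset,s,\Lambda)$ is winning. The converse holds under {\rm A2}, provided that $\Lambda$ is countable or definable.
\end{theorem}

\section{A lower bound for the regret}

Fix $\theta$ and an end component $U$ of $\theta$. A pair is {\it free in $U$} if it belongs to an optimal class contained in $U$. A vector $\mu\ge0$ supported on $U$ is {\it invariant} if $\sum_x\mu_x[u(s(x))-P_xu]=0$ for every function $u$. The {\it price} of obtaining $v_x\log N$ observations from each $x\in U$ is
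\begin{equation}\label{price}
\kappa_U(v)=\min\Big\{\sum_{x\in U}\mu_x[g(s(x))-r(x)]:\ \mu\mbox{ invariant},\ \mu_x\ge v_x\mbox{ if $x$ is not free}\Big\}.
\end{equation}
The objective also equals $\sum\mu_x\Delta(x)$. The price is monotone, subadditive and positively homogeneous in $v$.

For a set $E$ of edges and $z\in[0,\infty]^\X$, define the set of {\it survivors}
\[
\Lambda(E,z)=\Big\{\lambda\in\Theta:\ p_\lambda(e)>0\mbox{ for all }e\in E,\ \ \sum_x z_xI_x(\theta,\lambda)<1\Big\},
\]
with $0\cdot\infty=0$. Under A2 this set is countable or definable, so Theorem 2 tells which pairs are safe for it.

A {\it plan} for $\theta$ is a finite flow chart. Each node has a label $(s,E,z)$, and the root has the label $(s_0,\emptyset,0)$. The coordinates of $z$, and of $v$ below, are nonnegative rationals or $\infty$. Each node carries one of three operations.
\begin{itemize}
\item {\it Move.} Play a pair $x$ at $s$ that is safe for $\Lambda(E,z)$. For each edge $e$ of $x$, go with probability $p_\theta(e)$ to a node labelled $(s(e),E\cup\{e\},z)$.
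\item {\it Sojourn.} Choose an end component $U$ of $\theta$ that has $s$ among its states and whose pairs are all safe for $\Lambda(E,z)$. Choose $v$ supported on $U$ and infinite only at pairs free in $U$. Pay $\kappa_U(v)$ and go to a node labelled $(s',E,z')$, where $s'$ is a state of $U$ and $z'\le z+v$.
\item {\it Stop.} Name a policy that is optimal from $s$ throughout $\Lambda(E,z)$.
\end{itemize}
Every node must be reachable, and a stop must be reached with probability one. The {\it cost} of the plan is the expected total payment. Define
\[
c(\theta)=\inf\{\mbox{cost of a plan for }\theta\},
\]
with $c(\theta)=\infty$ if there is no plan. This is a stochastic shortest path problem for one known chain, and it involves neither $N$ nor sampling error.

\begin{theorem}
For an arbitrary set $\Theta$, every uniformly good strategy satisfies
\[
\liminf_{N\to\infty}R_N(\theta)/\log N\ge c(\theta)\qquad\mbox{for all }\theta\in\Theta.
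\]
\end{theorem}

\section{Construction of asymptotically efficient strategies}

The construction has two parts. The first turns a rule that seldom errs into one whose error probability is exponentially small, without restarting the chain. The second follows a plan while the data agree with $\theta$, and keeps the first part in reserve.

\subsection{Amplification}

A {\it trial} from $s$ is a rule that takes some steps from $s$, stops, and names a policy. It {\it fails} under $\lambda$ if it plays a harmful pair or names a policy that is not optimal from the state where it stops. By (\ref{crude}), a trial of length $T$ followed by its policy has regret at most
\begin{equation}\label{trial}
C(1+\E T+N\,\Pb\{\mbox{failure}\}).
\end{equation}

\begin{lemma}
A set $\Lambda$ is learnable from $s$ if and only if there are trials $\psi_j$ from $s$, each of bounded length, whose failure probabilities tend to zero under every $\lambda\in\Lambda$.
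\end{lemma}

Given a trial $\psi$ of length at most $m$, with $m\ge1$, and an integer $B\ge1$, we build a trial $\psi^B$. It stores simulated histories of $\psi$. A {\it cloud} at $s$ is a probability distribution on histories of $\psi$ that end at $s$. The initial cloud is the empty history with a fresh seed.

The real run is divided into rounds. A round ends as soon as an edge is observed for the first time. At the start of a round, let $E$ be the set of edges observed so far, define $D$ and $U$ as in Section 2.4, and let $\nu$ be the current cloud.

\medskip\noi
1. {\it Sampling.} Play uniformly among the pairs of $U$ at the current state, until each has been played $mB$ times in this round. Split these outcomes into $B$ batches, each with $m$ outcomes per pair.

\smallskip\noi
2. {\it Voting.} For $k=1,\dots,B$, draw a history from $\nu$. Continue $\psi$ from it, using the outcomes in batch $k$, until $\psi$ stops or asks for a pair outside $U$. This gives a history $\omega_k$ and a decision $d_k$. Let $d$ be a most frequent decision.

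\smallskip\noi
3. {\it Acting.} Play uniformly in $U$ until the state of $d$ is reached. If $d$ is a stop, stop and name its policy. If $d$ is a pair $x$, store a cloud $\nu_e$ for {\it every} edge $e$ of $x$, and then play $x$. To draw from $\nu_e$, choose uniformly among the $\omega_k$ with $d_k=x$ and append the outcome $(e,Z)$, with $Z$ drawn from $q_e$.

\medskip
When an edge $e$ is first observed, at any stage, the next round begins with the cloud $\nu_e$. This cloud was stored just before the pair of $e$ was first played. An unexpected transition therefore rewinds the simulation, although it cannot rewind the chain.

\begin{lemma}
For each $\lambda$ there are $\epsilon_\lambda,b,C>0$, not depending on $\psi$, $m$ or $B$, with the following property. If $\psi$ fails under $\lambda$ with probability at most $\epsilon_\lambda$, then $\psi^B$ fails with probability at most $Ce^{-bB}$ and has expected length at most $CmB$.
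\end{lemma}

\subsection{Execution of a plan}

Take a plan for $\theta$ with cost less than $a$. For each sojourn choose an invariant $\mu$ that is positive on $U$ and has $\mu_x>v_x$ at all pairs that are not free. We can do this so that, with $\sum\mu_x\Delta(x)$ in place of $\kappa_U(v)$, the plan has cost $a'<a$. The {\it $\mu$-rule} plays each pair at the current state with probability proportional to $\mu_x$. Under $\theta$ it is irreducible on $U$, with stationary law $\mu/|\mu|$, where $|\mu|=\sum\mu_x$.

The execution also uses a radius $\rho$ and {\it reserve} trials. There is one reserve $\psi_{i,e}$, starting from $s(e)$, for each node $i$ and each edge $e$ of a pair used at $i$. Reserves have length at most $\log N$. They and $\rho$ are chosen in Section 6.

\medskip\noi
1. {\it Testing.} On arriving at a node labelled $(s,E,z)$, put $n_x=\lceil z_x\log N\rceil$, or $n_x=\lceil\log^2N\rceil$ if $z_x=\infty$. Accept the node if, for each $x$ with $z_x>0$, at least $n_x$ outcomes of $x$ have been observed and the empirical law of the first $n_x$ is within $\rho$ of $P_x^\theta$.

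\smallskip\noi
2. {\it Experimentation.} At an accepted node, carry out its operation. For a move, play the pair. For a stop, follow the policy until time $N$. For a sojourn, first run the $\mu$-rule for $\lceil|\mu|\log N\rceil$ steps. Then walk to each optimal class of $\theta$ in $U$ and run its policy for $\lceil\log^3N\rceil$ steps. Finally walk to $s'$. All walks use the $\mu$-rule.

\smallskip\noi
3. {\it Withdrawal.} Abandon the plan if a node is not accepted, an edge impossible under $\theta$ is observed, a walk exceeds $\log N$ steps, or more than $\log N$ nodes have been visited. If the last edge $e$ was observed at node $i$, run $\psi_{i,e}^B$ with $B=\lceil\log^2N\rceil$, and then follow the policy it names.

\begin{theorem}
Let $\Theta$ be any set that is learnable from $s_0$. For each $\theta\in\Theta$,
\[
\inf\ \limsup_{N\to\infty}R_N(\theta)/\log N=c(\theta),
\]
where the infimum is over uniformly good strategies.
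\end{theorem}

\begin{theorem}
Assume {\rm A2} and {\rm A3}. There is a uniformly good strategy such that
\[
\lim_{N\to\infty}R_N(\theta)/\log N=c(\theta)\qquad\mbox{for all }\theta\in\Theta.
\]
\end{theorem}

\noi{\bf Remark 1.} The strategies in Theorem 4 depend on the chosen $\theta$. Example 4 shows that this is unavoidable without A3. In that case we do not describe the whole trade-off between different parameters.

\smallskip\noi{\bf Remark 2.} Our strategies use the horizon, as is generally necessary under irreversibility (Chan, Fuh and Hu, 2006, Section 2.2). We make no claim of computational efficiency. Infinite state spaces, which those authors allow within a job, are not covered.

\section{Examples}

All normal rewards below are observed and have variance one.

\medskip\noi{\bf Example 1: Communicating chains.}
Suppose that $\X$ is an end component of every parameter, that $P_x^\theta$ determines $r_\theta(x)$, and that $\Theta$ is learnable. Then every pair is safe. Let $B(\theta)$ consist of the $\lambda$ that have $g_\lambda>g_\theta$ and agree with $\theta$ on the pairs free in $\X$. Then
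\[
c(\theta)=\inf\Big\{\kappa_\X(v):\ \sum_xv_xI_x(\theta,\lambda)\ge1\mbox{ for all }\lambda\in B(\theta)\Big\}.
\]
For the upper bound, make one sojourn in $\X$, with $v=\infty$ on the free pairs, and stop in an optimal class. For the lower bound, use subadditivity along each path of a plan. The policy named at a stop is not optimal for any $\lambda\in B(\theta)$ whose information numbers are finite, and the other members of $B(\theta)$ can be excluded at an arbitrarily small price. This is the constant of Boone and Maillard (2025). If the outcome laws determine the parameter, A3 holds with $U_0=\X$, and Theorem 5 attains the constant in every tame model.

\medskip\noi{\bf Example 2: Precedence relations.}
Let the states be job groups. Let the jobs be loops, and let the other actions be deterministic exits that form an acyclic graph. A plan is then a path with an allocation $z$ to the jobs along it, and each exit must be safe given the jobs already sampled. Suppose that the order is linear and that, from each group, the parameters with an optimal job in that group or a later one form a learnable set. An exit is then safe exactly when no survivor has all its optimal jobs behind it. This is one linear inequality per alternative, as in the program of Chan, Fuh and Hu (2006).

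\medskip\noi{\bf Example 3: Paying to keep a problem learnable.}
The initial state 1 has loops $x_1,x_2$ and an exit to state 2. State 2 has a loop $y$ and exits to absorbing states $L$ and $R$. There are three parameters, and the rewards are normal with the following means.
\[
\begin{array}{c|ccccc}
 & x_1&x_2&y&L&R\\ \hline
\theta&0&0&1&0&0\\
\lambda_1&1/2&0&0&1&0\\
\lambda_2&0&1/2&0&0&1
\end{array}
\]
Leaving state 1 is harmless under all three. Under $\theta$, the optimal loop $y$ then rejects both alternatives at no cost. So the constant at $\theta$ is zero in each of the models $\{\theta,\lambda_1\}$ and $\{\theta,\lambda_2\}$. However, $\{\lambda_1,\lambda_2\}$ is not learnable from state 2. In the full model, the exit is safe only if $z_{x_1}\ge8$ {\it or} $z_{x_2}\ge8$. The feasible set is not convex, and $c(\theta)=8$.

\medskip\noi{\bf Example 4: No strategy is efficient everywhere.}
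Before observing anything, the controller must enter state 1 or state 2. Each has one loop and exits to $L$ and $R$. The absorbing states $(L,R)$ pay $(1,0)$ under $\theta$ and $(0,1)$ under $\lambda$. The two loops have normal rewards with means $(1/2,0)$ under $\theta$ and $(0,1/2)$ under $\lambda$. Either loop must be sampled to the level $z=8$. The two routes therefore cost $4$ and $8$ under $\theta$, and $8$ and $4$ under $\lambda$, so that $c(\theta)=c(\lambda)=4$. The choice of route does not depend on the parameter. Applying Theorem 3 conditionally on the route, along subsequences, gives $\liminf[R_N(\theta)+R_N(\lambda)]/\log N\ge12$ for every uniformly good strategy.

\medskip\noi{\bf Example 5: Theorem 1 is sharp.}
Let $\Theta=[-1,1]$. The initial state has a loop with normal rewards of mean $\theta-2$, and exits to absorbing states paying $\theta$ and $-\theta$. The model is learnable by Theorem 5. At $\theta=0$, every finite $z$ leaves survivors of both signs, so $c(0)=\infty$. Thus $o(f(N))$ in Theorem 1(iii) cannot be replaced by $O(\log N)$.

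\section{Proof of asymptotic efficiency}

\subsection{Amplification and Theorem 1}

\noi{\bf Proof of Lemma 1.} If $\psi_j$ has length at most $m_j\ge1$, apply (\ref{trial}) with $N_j=jm_j$ to get learnability.

Conversely, take a strategy with $L_N(\lambda)=o(N)$ on $\Lambda$ along a sequence of horizons. Put $m=\lfloor N/2\rfloor$ and run the strategy for $T$ steps, where $T$ is uniform on $\{1,\dots,m\}$. Name the policy $\pi$ that uses, at each state, the pair played there most often.

Fix $\lambda\in\Lambda$ and $\delta>0$. By (\ref{loss}), with probability tending to one no harmful pair is played. Also, the number of plays of pairs with $\Delta>0$ is $o(m)$ in probability. By Doob's inequality, with probability tending to one, at all times up to $m$ the count of each edge $e$ is within $m^{2/3}$ of $p_\lambda(e)$ times the count of its pair.

There are at most $|S|(\delta m+1)$ times $t\le m$ at which $S_{t+1}$ has had fewer than $\delta m$ earlier visits. So, with probability at least $1-|S|\delta-o(1)$, the stopping state has been visited $\delta m$ times. The pair that $\pi$ uses there has then been played at least $\delta m/|\X|$ times. By induction along paths, every pair reachable from the stopping state under $\pi$ has been played $\delta'm$ times, where $\delta'>0$ depends only on $\delta$ and $\lambda$. With probability tending to one, such pairs have $\gamma=\Delta=0$, and then $\pi$ is optimal by (\ref{loss}). Let $\delta\downarrow0$. $\Box$

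\medskip\noi{\bf Proof of Lemma 2.} The number of rounds is at most $k_0$, the number of edges plus one. Let $M$ be the number of pairs plus the number of stops $(s,\pi)$. Put $\epsilon_{k_0+1}=1/(4M)$. By A1 we can choose $0<\epsilon_1\le\dots\le\epsilon_{k_0+1}$ so that
\begin{equation}\label{ac}
\int f\,dP_x^\lambda\le2M\epsilon_l\quad\Longrightarrow\quad\int f(e,\zeta)\,q_e(d\zeta)\le\epsilon_{l+1}
\end{equation}
for all $0\le f\le1$ and all edges $e$ of $x$ with $p_\lambda(e)>0$. Set $\epsilon_\lambda=\epsilon_1$.

Let $F(\omega)$ be the probability under $\lambda$ that $\psi$ fails when continued from the history $\omega$, counting harmful pairs already in $\omega$. Along a run of $\psi$ under $\lambda$, $F$ is a martingale. Write $F(\nu)=\int F\,d\nu$. Call round $l$ {\it good} if, at its start, no harmful pair has been played, and $F\le\epsilon_l$ for the current cloud and for every stored $\nu_e$ with $p_\lambda(e)>0$. Round 1 is good by hypothesis.

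Condition on the past at the start of a good round $l$. Generate its outcomes from fresh independent sequences, one for each pair. Define $\omega_1,\dots,\omega_B$ from these sequences {\it whether or not sampling is completed}. They are then i.i.d., and $\E F(\omega_k)=F(\nu)\le\epsilon_l$. By Hoeffding's inequality, except with probability $e^{-2B\epsilon_l^2}$,
\[
B^{-1}\sum_kF(\omega_k)\le2\epsilon_l.
\]
Suppose that this holds and that sampling is completed. No new edge has appeared, so all the $\omega_k$ end in $D$. At least $B/M$ of them have decision $d$, and their mean value of $F$ is at most $2M\epsilon_l<1$. A harmful pair or a wrong stop would make all these values equal to one, so $d$ is neither. If $d$ is a pair $x$, then $F(\omega_k)$ is the $P_x^\lambda$-mean of $F$ over the next outcome. Hence (\ref{ac}) gives $F(\nu_e)\le\epsilon_{l+1}$ for its possible edges.

All other pairs played in the round had been played before, and so are harmless. However the round ends, either the trial stops correctly or the next round is good. The failure probability is therefore at most $k_0e^{-2B\epsilon_1^2}$.

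Finally, the edges in $E$ connect $D$ strongly and are possible under $\lambda$. From any state of $D$, uniform play uses a given pair of $U$, or ends the round, within $|S|$ steps with probability bounded away from zero. So each round has expected length at most $CmB$. $\Box$

\medskip\noi{\bf Proof of Theorem 1.} Clearly (iii) implies (ii), which implies (i). Assume (i) and put $w_N=f(N)/\log N$. Take the trials of Lemma 1, and let $j(N)\to\infty$ so slowly that $\psi_{j(N)}$ eventually has length at most $w_N^{1/3}$. Run $\psi_{j(N)}^B$ with $B=\lceil w_N^{1/3}\log N\rceil$, followed by its policy. For each $\theta$, Lemma 2 applies when $N$ is large, and (\ref{trial}) gives $R_N(\theta)=O(w_N^{2/3}\log N)$. If $\Theta$ is finite, use one large $j$ and take $B$ to be a large multiple of $\log N$. $\Box$

\subsection{Efficiency at one parameter}

\begin{lemma}
Suppose that a node has $\sum_xz_xI_x(\theta,\lambda)>\beta>0$. There are $\rho_0>0$ and $N_0$ such that, for $\rho\le\rho_0$ and $N\ge N_0$, the node is accepted with probability at most $N^{-\beta}$. This holds under every parameter whose outcome laws are within $\rho_0$ of those of $\lambda$ in total variation.
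\end{lemma}

\noi{\bf Proof.} By the Donsker--Varadhan formula, $I_x(\theta,\lambda)$ is the supremum of
\begin{equation}\label{dv}
J_x=\int u_x\,dP_x^\theta-\log\int e^{u_x}\,dP_x^\lambda
\end{equation}
over step functions $u_x$. Choose these so that $\sum z_xJ_x>\beta$, and so that $J_x>0$ unless $u_x=0$. Represent the outcomes of the pairs by independent i.i.d. sequences. Acceptance forces the mean of $u_x$ over the first $n_x$ terms to be at least $\int u_xdP_x^\theta-C\rho$. By Chernoff's bound, its probability is at most $\exp\{-\sum_{x:u_x\ne0}n_x(J_x-C\rho_0)\}$. Take $\rho_0$ small. $\Box$

\medskip
Call a node $i$ {\it sound for $\lambda$} if three conditions hold under $\lambda$. The pairs used at $i$ are harmless. Each reserve $\psi_{i,e}$ with $p_\lambda(e)>0$ fails with probability less than $\epsilon_\lambda$. If $i$ is a stop, its policy is optimal from its state.

The execution takes $O(\log^4N)$ steps before it stops or withdraws. By Lemma 2 and (\ref{trial}), withdrawal from a sound node is followed by regret $O(\log^3N)$. Hence (\ref{crude}) gives
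\begin{equation}\label{alt}
R_N(\lambda)\le C\log^4N+CN\,\Pb_\lambda\{\mbox{a node unsound for $\lambda$ is accepted}\}.
\end{equation}

Now suppose that all nodes are sound for $\theta$, and work under $\theta$. A finite irreducible chain satisfies exponential bounds for hitting times and occupation frequencies. So does the absorption time of the flow chart. A long walk, a shortage of observations, or too many nodes therefore has probability $O(N^{-b})$. By the DKW inequality, an empirical law causes rejection with probability at most $Ce^{-b\rho^2\log N}$. If $\rho\ge(\log N)^{-1/3}$, withdrawals thus contribute $o(1)$ to the regret.

In (\ref{dec}), the run of the $\mu$-rule contributes $\log N\sum\mu_x\Delta(x)+O(1)$. Each move, each walk and each run of an optimal class contributes $O(1)$. The expected number of visits to a node is at most its expected number in the flow chart. Hence
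\begin{equation}\label{home}
R_N(\theta)\le a'\log N+O(1).
\end{equation}

\noi{\bf Proof of Theorem 4.} If $c(\theta)=\infty$, use Theorems 1 and 3. Otherwise let $a>c(\theta)$ and execute a plan of cost less than $a$, with $\rho=(\log N)^{-1/3}$. Let $\Lambda_i$ be the set of survivors at node $i$. By safety, $(\Lambda_i)_e$ is learnable from $s(e)$ for every edge $e$ of a pair used at $i$. Take $\psi_{i,e}$ from the corresponding sequence in Lemma 1, with an index that tends to infinity slowly enough to keep the length below $\log N$.

Fix $\lambda$. There are finitely many nodes, so for large $N$ every node with $\lambda\in\Lambda_i$ is sound for $\lambda$. If $\lambda\notin\Lambda_i$, then either the label of $i$ contains an edge impossible under $\lambda$, or $\sum z_xI_x(\theta,\lambda)\ge1$. In the first case the node is never reached. In the second, Lemma 3 applies with every $\beta<1$. By (\ref{alt}), the strategy is uniformly good. Since $\theta\in\Lambda_i$ for all $i$, (\ref{home}) holds. Theorem 3 gives the reverse inequality. $\Box$

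\subsection{Efficiency at all parameters}

Assume A2. In the definable case, partition $\Theta$ into finitely many definable pieces such that, on each piece, $r_\theta$ is continuous and the possible edges, the harmless pairs, and the policies optimal from each state are constant. A {\it regular} set is a union of compact subsets of the pieces, one from each. In the countable case, a regular set is any finite set with the discrete topology. In either case $\Theta$ is an increasing union of regular sets $K_n$.

On a regular set $K$, the discrete data just listed are locally constant. Hence $g_\theta$ is continuous on $K$, and so is the failure probability of any trial of bounded length. The constants in (\ref{trial}), Lemma 2 and (\ref{alt}) can be chosen uniformly on $K$. Indeed, the positive edge probabilities are bounded below, and (\ref{ac}) remains true near $\lambda$ when $\epsilon_l$ is halved. We write $\epsilon_K$ for the common value of $\epsilon_\lambda$.

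\begin{lemma}
Let $K$ be regular, $\theta\in K$ and $c(\theta)<a$. There are a neighborhood $V$ of $\theta$ in $K$ and a strategy such that, for all large $N$, $R_N\le a\log N$ on $V$ and $R_N\le\log^5N$ on $K$.
\end{lemma}

\noi{\bf Proof.} Take a plan of cost less than $a$. Multiply every $z$ and $v$ by a rational number greater than one that keeps the cost below $a$. For a node $i$ with new label $(s,E,z)$, let $K^i$ be the set of $\lambda\in K$ under which all edges of $E$ are possible, and put
\[
\Lambda_i'=\Big\{\lambda\in K^i:\ \sum_xz_xI_x(\theta,\lambda)\le1\Big\}.
\]
This set contains $\theta$ and is contained in the original set of survivors. It is compact, since (\ref{dv}) shows that $I_x(\theta,\cdot)$ is lower semicontinuous.

For an edge $e$ of a pair used at $i$, the compact set $(\Lambda_i')_e$ is learnable from $s(e)$. The failure probabilities in Lemma 1 are bounded continuous functions on it that tend pointwise, and hence weakly, to zero. By Mazur's lemma, some finite convex combination of them is everywhere less than $\epsilon_K$. The corresponding mixture of trials is our reserve $\psi_{i,e}$.

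The set $O_i\subset K$ on which $i$ is sound is then open and contains $\Lambda_i'$. Apply Lemma 3 with $\beta=1$ at each point of the compact set $K^i\setminus O_i$, and take a finite subcover. This gives a fixed $\rho>0$ for which, uniformly on $K$ and for large $N$, each unsound node is accepted with probability at most $1/N$. Now (\ref{alt}) gives the bound on $K$.

Let $\theta'\in K$ be close to $\theta$. Then it lies in every $O_i$, has the same possible edges and optimal policies as $\theta$, and has outcome laws within $\rho/2$ of those of $\theta$. The execution involves finitely many finite chains: the $\mu$-rules, the policies and the flow chart. Their transition matrices are continuous in $\theta'$ and have fixed supports. Their stationary laws and expected visit counts are therefore continuous, and their exponential bounds are locally uniform. In particular the strict inequalities $\mu_x>v_x$ persist. The proof of (\ref{home}) thus applies uniformly on a neighborhood of $\theta$, with $a'$ replaced by $(a+a')/2$. $\Box$

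\medskip\noi{\bf Proof of Theorem 5.} Each set $\{\theta:c(\theta)<a\}$ is $\sigma$-compact. This is clear in the countable case. In the definable case, there are only countably many flow charts. For a fixed chart, the statement that it is a plan for $\theta$ with cost less than $a$ is a first-order condition on $\theta$. Indeed, gains and expected visit counts solve linear equations, (\ref{price}) is a linear program, and by Theorem 2 safety is given by the finite recursion (W1)--(W2). The set is therefore a countable union of definable sets.

Enumerate the positive rationals as $a_1,a_2,\dots$, and write $\{c<a_j\}$ as an increasing union of compact sets $F_{j,n}\subset K_n$. Fix $n$. By A3, the largest distance between outcome laws on $U_0$ is a metric for the topology of $K_n$. For each $j\le n$, cover $F_{j,n}$ by finitely many of the neighborhoods that Lemma 4 gives for $K_n$ and $a_j$. Choose $\eta>0$ so that every ball of radius $3\eta$ centered in $F_{j,n}$ lies in one of them.

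Play uniformly in $U_0$ until each of its pairs has been played $\sqrt{\log N}$ times and the state is $s_0$. Let $\hat\theta$ be a minimum distance estimate in $K_n$. Uniformly on $K_n$, this stage costs $O(\sqrt{\log N})$, and $\hat\theta$ is within $\eta$ of the true parameter except with probability $Ce^{-b\sqrt{\log N}}$.

Among the $j\le n$ for which $F_{j,n}$ has a point within $\eta$ of $\hat\theta$, take the one with the least $a_j$. Run afresh the strategy of a neighborhood that contains the $3\eta$-ball around that point. If there is no such $j$, estimate again from $\log^2N$ plays of each pair of $U_0$, return to $s_0$, and follow a policy optimal for the new estimate. Optimal policies are locally constant, so this last option has regret $O(\log^2N)$ on $K_n$.

If $\theta\in F_{j,n}$ and $\hat\theta$ is within $\eta$ of $\theta$, then the selected neighborhood contains $\theta$ and its level is at most $a_j$. An inaccurate estimate adds at most $Ce^{-b\sqrt{\log N}}\log^5N=o(1)$. So there is $N_n$ such that, for $N\ge N_n$,
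\[
R_N\le\log^6N\ \mbox{ on }K_n,\qquad R_N\le(a_j+1/n)\log N\ \mbox{ on }F_{j,n},\quad j\le n.
\]
Take the $N_n$ strictly increasing, and use the $n$th strategy when $N_n\le N<N_{n+1}$. The result is uniformly good and has $\limsup R_N(\theta)/\log N\le c(\theta)$ for every $\theta$. Theorem 3 completes the proof. $\Box$

\section{Appendix}

\subsection{Proof of Theorem 3}

Take a sequence of horizons along which $R_N(\theta)/\log N\to\ell<\infty$. All limits, and uniform goodness, are used only along this sequence. Fix a rational $\delta\in(0,1)$. We shall find a plan of cost at most $(1+\delta)\ell+C\delta$, where $C$ does not depend on $\delta$.

For $V\subset\X$, let $V^\circ$ be the union of the end components of $\theta$ contained in $V$. Every invariant vector supported on $V$ is supported on $V^\circ$. By linear programming duality, there is a function $u_V$ with
\begin{equation}\label{pot}
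u_V(s(x))-P_xu_V\ge\one\{x\notin V^\circ\}\qquad\mbox{for all }x\in V.
\end{equation}

\noi{\it Step 1: Dividing the run.} Call a step {\it routine} if its pair lies in $V^\circ$, where $V$ is the set of pairs played earlier. Call every other step a move. A maximal run of routine steps is a sojourn, and it stays in one maximal end component $U$ of $V$. Watch the strategy until some sojourn has lasted $N/\log N$ steps, or until time $\lfloor N/2\rfloor$ if that comes first.

The set $V$ changes at most $|\X|$ times. Applying (\ref{pot}) and optional stopping between the changes shows that the expected number of moves is at most $C$. The same is then true of the number $J$ of sojourns. Hence, with probability tending to one, the watch ends with a long sojourn.

The pairs free in $U$ form the set $(U\cap\{\Delta=0\})^\circ$. So (\ref{pot}) provides $u$ with
\[
u(s(x))-P_xu+C\Delta(x)\ge\one\{x\mbox{ is not free in }U\},\qquad x\in U.
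\]
The number $Q$ of routine steps whose pair is not free in the current $U$ therefore satisfies
\begin{equation}\label{Q}
\E_\theta Q\le C(1+L_N(\theta))=O(\log N).
\end{equation}

Let $H$ be the set of pairs played at least $N/\log^2N$ times in the long sojourn. If $H^\circ$ is empty, the sum of $u_H(S_t)-P_{X_t}u_H$ over that sojourn is at least $N/\log N-CN/\log^2N$. But this sum differs by a bounded amount from an increment of a martingale whose maximum modulus is $O_P(\sqrt N)$. There are finitely many possible $H$. So, with probability tending to one, $H$ contains a class $W$ of some policy $\pi$. By (\ref{Q}), we may also assume that the pairs of $W$ are free in $U$. Select $W$ and $\pi$ by a fixed rule.

\medskip\noi{\it Step 2: The price of the sojourns.} The dual of (\ref{price}) is $\kappa_U(v)=\max_w\sum_xv_xw_x$. Here $w$ ranges over the nonnegative vectors on $U$ of the form
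\[
w_x=\Delta(x)+u(s(x))-P_xu.
\]
These vectors form a polytope, because $\sum\mu_xw_x=\sum\mu_x\Delta(x)$ for a positive invariant $\mu$. On an optimal class, $w\ge0$ forces $u$ to be constant. Hence $w$ vanishes at free pairs.

Let $n^{(k)}$ count the plays in the $k$th sojourn, and let $U_k$ be its component. For each vertex $w$, with a fixed choice of $u$,
\[
\sum_xn_x^{(k)}w_x\le\sum_xn_x^{(k)}\Delta(x)+C+M_{k,w},
\]
where $M_{k,w}$ is the sum of $u(S_{t+1})-P_{X_t}u$ over the sojourn. These bounded martingale differences vanish at free pairs, so $\E\sum_{k,w}M_{k,w}^2\le C\,\E Q$. By the Cauchy--Schwarz inequality, $\E\sum_k\max_w|M_{k,w}|\le C(\E J\,\E Q)^{1/2}$. Consequently
\begin{equation}\label{cost}
\E_\theta\sum_k\kappa_{U_k}(n^{(k)})\le L_N(\theta)+O(\sqrt{\log N}).
\end{equation}

\noi{\it Step 3: A limiting control.} Make a record that lists, in order, each move with its edge and each sojourn as a triple $(U,v,s')$. Put $v_x=\infty$ if $x$ is free in $U$. Otherwise let $v_x$ be the least multiple of $\delta$ that is at least $(1+\delta)n_x^{(k)}/\log N$. Let $s'$ be the state where the sojourn ends. For the long sojourn, let $s'$ instead be a state of $W$, and append ``stop with $\pi$.'' On the exceptional events of Step 1, end the record with an error symbol.

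The records lie in a countable set. Their laws under $\theta$ are tight, by (\ref{Q}) and the bound on the number of moves. Pass to a subsequence along which the laws converge in total variation. The limit gives no mass to the error symbol. Given any initial part of a record that ends with the choice of a move, the next edge has law $p_\theta$. This holds for each $N$, and hence in the limit.

The limit is thus the law of a randomized, history-dependent control for the operations of Section 3, where $E$ collects the edges of the moves and $z$ is the sum of the vectors $v$. By (\ref{cost}) and Fatou's lemma, its expected number of operations is at most $C$, and its expected payment is at most $(1+\delta)\ell+C\delta$.

\medskip\noi{\it Step 4: The operations are allowed.} Take an initial part of a record that has positive limiting probability and ends with the choice of a move or a stop, at the label $(s,E,z)$. Let $A_N$ be the set of histories that produce it and contain only edges possible under $\theta$. Write $\omega$ for the history up to that choice, and fix $\lambda\in\Lambda(E,z)$.

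Consider the log likelihood ratio of $\theta$ to $\lambda$ on $A_N$. There is a fixed number of moves and their edges lie in $E$, so by A1 they contribute $O_P(1)$. Pairs with $z_x=\infty$ have $I_x(\theta,\lambda)=0$ and contribute nothing. Each other pair is played at most $z_x\log N/(1+\delta)$ times in sojourns. Generate its sojourn outcomes from a separate i.i.d. sequence. By the strong law of large numbers, their contribution is at most $[z_xI_x(\theta,\lambda)/(1+\delta)+o_P(1)]\log N$.

The total is therefore at most $[1/(1+\delta)+o_P(1)]\log N$. With $\eta=\delta/(2+2\delta)$, it follows that
\begin{equation}\label{com}
\E_\theta[\Phi\one_{A_N}]\le N^{1-\eta}\E_\lambda[\Phi\one_{A_N}]+o(1)
\end{equation}
for uniformly bounded functions $\Phi\ge0$ of $\omega$.

Suppose first that the choice is a stop. Then $z=\infty$ on $W$, so $W$ is also a class of $\pi$ under $\lambda$. If it were not optimal under $\lambda$, one of its pairs would have $\Delta_\lambda>0$. That pair is played at least $N/\log^2N$ times on $A_N$, so (\ref{loss}) would give $\Pb_\lambda(A_N)=o(N^{\eta-1})$. By (\ref{com}), this contradicts $\lim\Pb_\theta(A_N)>0$. The stop is therefore allowed.

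Suppose next that the choice is a move $x$, and put $n=\lfloor N/2\rfloor$. Let $n\,l_\lambda(\omega,y)$ be the loss (\ref{loss}), for horizon $n$ and parameter $\lambda$, of continuing the strategy after $\omega$ and the outcome $y$ of $x$. The function $l_\lambda$ is nonnegative and bounded uniformly in $N$. The move occurs by time $n$, so
\[
n\,\E_\lambda\Big[\one_{A_N}\Big\{\gamma_\lambda(x)+\int l_\lambda(\omega,y)P_x^\lambda(dy)\Big\}\Big]\le L_N(\lambda)=o(N^\eta).
\]
By (\ref{com}), the expression in braces tends to zero in $\Pb_\theta(\cdot\mid A_N)$-mean. In particular, $x$ is harmless under $\lambda$.

Now let $e$ be any edge of $x$, whether or not it is possible under $\theta$. Define a strategy from $s(e)$ with horizon $n$ as follows. Draw a fictitious history from $\Pb_\theta(\cdot\mid A_N)$, append $(e,Z)$ with $Z$ drawn from $q_e$, and continue the given strategy. This construction does not depend on $\lambda$. If $p_\lambda(e)>0$, then A1 and the convergence just proved show that its loss under $\lambda$ is $o(n)$. So $\Lambda(E,z)_e$ is learnable from $s(e)$, and $x$ is safe for $\Lambda(E,z)$.

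Finally, every pair in the component of a sojourn was first played in a move. It was safe then, and the set of survivors has only decreased since. Sojourns are therefore allowed as well.

\medskip\noi{\it Step 5: A finite plan.} Fix $E$, a pair or a stop, and the set of infinite coordinates of $z$. The points $z$ of the $\delta$-grid at which that pair is safe, or that stop is allowed, form an upward closed set. By Dickson's lemma, such a subset of ${\bf N}^k$ has finitely many minimal elements. So there is a level at which we can cap all finite coordinates of $z$ without changing which operations are allowed. Capping $v$ at the same level does not increase prices.

This gives a control problem with finitely many labels and operations. Add a charge $\delta$ for each operation, and give infinite cost to labels at which no operation is allowed. The control of Step 3 has total cost at most $(1+\delta)\ell+C\delta$. A finite problem with nonnegative costs has a deterministic stationary optimal control (Puterman, 1994, Section 7.3). Because of the added charge, this control stops with probability one. Its reachable labels form the required plan. Letting $\delta\downarrow0$ gives $c(\theta)\le\ell$. $\Box$

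\subsection{Proof of Theorem 2}

\noi{\it Necessity.} We show by downward induction on $|E|$ that $(E,s,\Lambda)$ is winning if $\Lambda$ is learnable from $s$ and every pair with an edge in $E$ is safe for $\Lambda$. Condition (W1) follows from safety and the induction hypothesis.

For (W2), run the trials $\psi_j$ of Lemma 1 until they stop or ask for a pair outside $U$. This part of the run stays in $D$ and has the same law under all members of $\Lambda'$. With $M$ as in the proof of Lemma 2, some decision $d$ has probability at least $1/M$ for infinitely many $j$. Along these $j$, the conditional failure probability given $d$ tends to zero throughout $\Lambda'$.

If $d$ is a stop, it is therefore correct. If $d$ is a pair, it is harmless throughout $\Lambda'$. For each of its edges $e$, draw a history conditionally on $d$, append $(e,Z)$ with $Z$ drawn from $q_e$, and continue $\psi_j$. By A1 and Lemma 1, these trials show that $\Lambda'_e$ is learnable from $s(e)$. So $d$ is safe for $\Lambda'$, and the induction hypothesis gives (W2).

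\medskip\noi{\it Sufficiency.} We play the game in rounds, keeping the observed edges $E$ and a set $V$ of pairs, both initially empty. In each round, play uniformly in $U$ until each of its pairs has been played $n$ times in the round. If this is completed without a new edge, add $U$ to $V$, select a decision, walk to its state and carry it out. Any edge observed for the first time starts a new round. Under the true parameter $\lambda$, the position in the game is $(E,s,\Lambda^\lambda)$, where
\[
\Lambda^\lambda=\{\lambda'\in\Lambda:\ p_{\lambda'}(e)>0\mbox{ for }e\in E,\ \ P_x^{\lambda'}=P_x^\lambda\mbox{ for }x\in V\}.
\]

It remains to select the decisions from the data. Order them once and for all, and fix $(E,s,V)$ with $V\supset U$. Consider the $\lambda\in\Lambda$ under which all edges of $E$ and no new edges are possible, and for which $d$ is the first decision that is correct for $\Lambda^\lambda$. Let $\Gamma_d$ be the set of their vectors $(P_x^\lambda)_{x\in V}$. The sets $\Gamma_d$ are disjoint, because this vector determines $\Lambda^\lambda$. Each is countable or is the continuous image of a definable set. So each is an increasing union of compact sets $\Gamma_{d,k}$.

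In the $k$th trial, select the $d$ for which $\Gamma_{d,k}$ is nearest to the empirical laws of the first $n$ outcomes of the pairs in $V$. Choose $n=n_k\ge k$ by the DKW inequality so that, with probability at least $1-1/k$, all these empirical laws are accurate to within a third of the least distance between the compact sets, over all $(E,s,V)$. Cut the trial off after $n_k^2$ steps.

Fix $\lambda\in\Lambda$. For large $k$, each of its finitely many relevant vectors lies in the appropriate $\Gamma_{d,k}$. By (W1) and (W2), the position stays winning and the trial succeeds, unless one of three events occurs. An empirical law may be inaccurate, sampling may be completed although a new edge is possible, or the trial may be cut off. Their probabilities are at most $1/k$, $Ce^{-bn_k}$ and $C/n_k$ respectively. By Lemma 1, $\Lambda$ is learnable. $\Box$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
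\item Agrawal, R., Teneketzis, D. and Anantharam, V. (1989). Asymptotically efficient adaptive allocation schemes for controlled Markov chains: finite parameter space. {\it IEEE Trans. Automat. Control} {\bf 34} 1249--1259.
\item Aldous, D. and Vazirani, U. (1994). ``Go with the winners'' algorithms. {\it Proc. 35th IEEE FOCS}.
\item Boone, V. (2025). Asymptotically optimal regret in communicating Markov decision processes. arXiv:2505.18064.
\item Boone, V. and Maillard, O.-A. (2025). The regret lower bound for communicating Markov decision processes. arXiv:2501.13013.
\item Burnetas, A. N. and Katehakis, M. N. (1997). Optimal adaptive policies for Markov decision processes. {\it Math. Oper. Res.} {\bf 22} 222--255.
\item Chan, H. P., Fuh, C.-D. and Hu, I. (2006). Optimal strategies for a class of sequential control problems with precedence relations. arXiv:math/0609431.
\item Chatterjee, K., Doyen, L., Raskin, J.-F. and Sankur, O. (2025). The value problem for multiple-environment MDPs with parity objective. arXiv:2504.15960.
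\item de Alfaro, L. (1997). {\it Formal Verification of Probabilistic Systems}. Ph.D. thesis, Stanford Univ.
\item Dembo, A. and Peres, Y. (1994). A topological criterion for hypothesis testing. {\it Ann. Statist.} {\bf 22} 106--117.
\item Fruit, R., Pirotta, M. and Lazaric, A. (2018). Near optimal exploration-exploitation in non-communicating Markov decision processes. arXiv:1807.02373.
\item Fuh, C.-D. and Hu, I. (2000). Asymptotically efficient strategies for a stochastic scheduling problem with order constraints. {\it Ann. Statist.} {\bf 28} 1670--1695.
\item Graves, T. L. and Lai, T. L. (1997). Asymptotically efficient adaptive choice of control laws in controlled Markov chains. {\it SIAM J. Control Optim.} {\bf 35} 715--743.
\item Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. {\it Ann. Math. Statist.} {\bf 36} 369--401.
\item Hu, I. and Wei, C. Z. (1989). Irreversible adaptive allocation rules. {\it Ann. Statist.} {\bf 17} 801--823.
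\item Hutter, M. (2002). Self-optimizing and Pareto-optimal policies in general environments based on Bayes-mixtures. arXiv:cs/0204040.
\item Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. {\it Adv. in Appl. Math.} {\bf 6} 4--22.
\item Ok, J., Proutiere, A. and Tranos, D. (2018). Exploration in structured reinforcement learning. {\it Adv. Neural Inf. Process. Syst.} {\bf 31}.
\item Puterman, M. L. (1994). {\it Markov Decision Processes}. Wiley, New York.
\item Raskin, J.-F. and Sankur, O. (2014). Multiple-environment Markov decision processes. arXiv:1405.4733.
\item van den Dries, L. (1998). {\it Tame Topology and O-minimal Structures}. Cambridge Univ. Press.
\item Wilkie, A. J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. {\it J. Amer. Math. Soc.} {\bf 9} 1051--1094.
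\end{list}

\end{document}
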